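# A 1/16-approximate Nash equilibrium in large games with logarithmically many queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$-player binary-action games in which each player affects any other player's payoff by at most $1/n$. Goldberg, Marmolejo-Cossío and Wu showed that $O(\log n)$ payoff queries suffice to find a $(1/8+\alpha)$-Nash equilibrium, for every fixed $\alpha>0$. We improve $1/8$ to $1/16$. The same guarantee is attained by completely uncoupled dynamics, in all but an arbitrarily small fraction of $O(\log n)$ rounds. We also show that the constant cannot be reduced to zero: for some absolute $\varepsilon>0$, finding an $\varepsilon$-Nash equilibrium in these games takes $2^{\Omega(n)}$ queries.

## 1. Introduction

There are $n\ge2$ players, each with actions $\{0,1\}$ and a payoff function $u_i:\{0,1\}^n\to[0,1]$. The game is *$c/n$-large* if a change of action by one player changes any other player's payoff by at most $c/n$. A mixed profile is a vector $p\in[0,1]^n$, where $p_i$ is the probability that player $i$ plays 1.

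A profile is an *$\varepsilon$-NE* if every player's regret, meaning her gain from a best unilateral deviation, is at most $\varepsilon$. It is an *$\varepsilon$-WSNE* (well-supported) if every action played with positive probability is within $\varepsilon$ of a best response.

A *query* is a pure profile, and it returns all players' payoffs. In a *completely uncoupled* protocol there is one query per round. Each player chooses her action using only the parameters of the protocol, her private coins, and her own past actions and payoffs.

### Previous results

Define
$$
\rho(c)=\begin{cases}c/8,& c\le 2,\\[2pt] \tfrac12-\tfrac1{2c},& c\ge2.\end{cases}
$$

For $c=1$, Goldberg, Marmolejo-Cossío and Wu [8] give a completely uncoupled protocol that finds a $(1/8+\alpha)$-NE with probability $1-\eta$ in $O(\alpha^{-4}\log(n/\alpha\eta))$ rounds. For general $c$, their method gives regret $\rho(c)$ and a $c$-WSNE, up to an arbitrarily small error. With communication they improve $1/8$ slightly. That improvement is stated as $1/8-1/220$, while its proof ends with the value $137/1100$; both exceed $0.12$.

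To my knowledge these are the best published guarantees, even for centralised algorithms making polynomially many queries. Goldberg and Katzman [6, 7] quote the bound $1/8$, and [7] remarks that there may be scope to improve it.

Unrestricted games require exponentially many queries [2, 13]. For $\lambda$-large games, [6] proves a query lower bound of $\lambda^22^{\Omega(n\lambda/\varepsilon)}$ for pure $\varepsilon$-NE. The paper [7] proves PPAD-completeness for polymatrix games with constant $\varepsilon$ and $\lambda=\Theta(n^{-a})$, where $2/3<a<1$. Neither result gives hardness when $\lambda=c/n$ and $\varepsilon$ is constant.

### New results

**Theorem 1.** Fix $c>0$ and $\alpha\in(0,1/2]$. Call a profile *good* if it is both a $(\rho(c/2)+\alpha)$-NE and a $(c/2+\alpha)$-WSNE. For every $\eta\in(0,1/2]$, there are procedures with the following guarantees. Each guarantee holds with probability at least $1-\eta$ on every $c/n$-large game.

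- **(a)** An algorithm outputs a good profile using $\exp\big(O_c(\alpha^{-3}\log^2(1/\alpha))\big)\cdot\log(n/\eta)$ queries and $O_{c,\alpha}(n\log(n/\eta))$ arithmetic operations.
- **(b)** For any fixed $\zeta\in(0,1)$, a completely uncoupled protocol runs for $O_{c,\alpha,\zeta}(\log(n/\eta))$ rounds, and the mixed profile played is good in all but a $\zeta$ fraction of them.
- **(c)** A completely uncoupled protocol stops after a fixed number $n^{O_{c,\alpha}(1)}\log(1/\eta)$ of rounds and outputs a good profile.

Thus the binary-action guarantees of [8] hold with $c$ replaced by $c/2$. For $c=1$, omitting $\alpha$:

| | Previous [8] | This paper |
|---|---|---|
| $\varepsilon$-NE, centralised | above $0.12$ | $1/16$ |
| $\varepsilon$-NE, completely uncoupled | $1/8$ | $1/16$ |
| $\varepsilon$-WSNE | $1$ (trivial) | $1/2$ |

Stopping protocol (b) at a uniformly random round gives a good profile with probability at least $1-\eta-\zeta$. The protocol of [8] instead stops at a fixed round. The next theorem shows that this difference is unavoidable for protocols that, like both of these, rely only on approximate expected payoffs.

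An *estimate-based protocol* has $T$ steps. In each step every player picks a mixed strategy, as a measurable function of her private coins and her own earlier estimates. An oracle then tells her the expected payoffs of her two actions, each to within $b$. After step $T$ she outputs a mixed strategy.

**Theorem 2.** Fix $\varepsilon<1/8$ and $b>0$. For every estimate-based protocol with $T=2^{o(n)}$ steps, there are a $1/n$-large game and a $b$-accurate oracle on which it outputs an $\varepsilon$-NE with probability $o(1)$.

Finally, there is no approximation scheme, even a centralised one.

**Theorem 3.** There is an absolute constant $\nu>0$ such that the following holds for all large $n$ and all $c>0$. Let $\varepsilon=10^{-9}\min\{c,1\}$. For every randomised algorithm making at most $e^{\nu n}$ queries, there is a $c/n$-large game on which it finds an $\varepsilon$-NE with probability at most $e^{-\nu n}$.

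The dependence on $\alpha$ in Theorem 1 is much worse than in [8], especially in (b) and (c). The improvement is in the approximation guarantee.

### Method and credit

The method of [8] amounts to finding a fixed point of a smoothed best-response map that is 1-Lipschitz from normalised $\ell_1$ to $\ell_\infty$. We show that every Lipschitz constant below 2 can be handled with a number of evaluations independent of $n$. The factor 2 comes from Plotkin's counting argument [12]: many points in a box of side $W$ have average normalised $\ell_1$ distance at most about $W/2$. The map is therefore "condensing", in the spirit of Darbo [4].

The algorithm uses McShane's envelope [11], as Lipschitz optimisation does [14]. The uncoupled protocol borrows from regret testing [5] the idea that satisfied players keep their strategies, and also the "most rounds" form of the guarantee.

## 2. From games to fixed points

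Write $\|x\|=\frac1n\sum_i|x_i|$, and let $D_i(p)=u_i(1,p_{-i})-u_i(0,p_{-i})\in[-1,1]$. Expected payoffs are multilinear, so largeness gives
$$|D_i(p)-D_i(q)|\le 2c\|p-q\|. \tag{1}$$
Player $i$'s regret is $\max\{D_i,0\}-p_iD_i$, which is 1-Lipschitz in $D_i$.

Set
$$w=\frac{c+\alpha}2,\qquad \sigma=\frac{\alpha}{c+\alpha},\qquad L=\frac cw=2-2\sigma,\qquad \delta=\frac{\sigma}{50},\qquad \beta=\frac{\sigma\delta}2 .$$
Let $\phi(d)$ be $\frac12+\frac d{2w}$ clipped to $[0,1]$, and define $F_i(p)=\phi(D_i(p))$. By (1), the map $F:[0,1]^n\to[0,1]^n$ satisfies
$$\|F(p)-F(q)\|_\infty\le L\|p-q\|. \tag{2}$$

An *evaluation* at $p$ gives each player $i$ a number $\hat D_i\in[-1,1]$, from which she computes $\hat F_i(p)=\phi(\hat D_i)$. It is *accurate* if $|\hat D_i-D_i(p)|\le2w\beta$ for all $i$. In that case $\|\hat F(p)-F(p)\|_\infty\le\beta$.

**Lemma 4.** Let $J=\lceil(2c+1)/(2w\beta)\rceil$. If each player knows her own $p_i$, then $N$ completely uncoupled rounds produce an evaluation at $p$ that is accurate except with probability $2n\exp(-N/(2J^4))$.

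*Proof.* Player $i$ rounds $p_i$ to a nearest point $p_i'$ of $\{1/J,\dots,(J-1)/J\}$ and plays $p'_i$ independently in each round. She records $u_i(a)/p_i'$ when she plays 1, and $-u_i(a)/(1-p_i')$ when she plays 0. Let $\hat D_i$ be the average record, clipped to $[-1,1]$.

The records lie in $[-J,J]$ and have mean $D_i(p')$. By Hoeffding's inequality, $|\hat D_i-D_i(p')|\le1/J$ except with probability $2\exp(-N/(2J^4))$. By (1), $|D_i(p')-D_i(p)|\le2c/J$. A union bound over the players finishes the proof. ∎

**Lemma 5.** If $\|p-F(p)\|\le10\delta$ and $q=\hat F(p)$ comes from an accurate evaluation, then $q$ is good.

*Proof.* We have $\|q-p\|\le11\delta$. Hence
$$|D_i(q)-\hat D_i|\le22c\delta+2w\beta\le23(c+\alpha)\delta<\alpha/2 .$$
If $D_i(q)$ were equal to $\hat D_i$, the regret of $q_i=\phi(\hat D_i)$ would be
$$|\hat D_i|\Big(\frac12-\frac{|\hat D_i|}{2w}\Big)_+\le\rho(w),$$
using $|\hat D_i|\le1$. Since $\rho$ is $\frac18$-Lipschitz, the true regret is at most $\rho(w)+\alpha/2\le\rho(c/2)+\alpha$.

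If $|D_i(q)|>c/2+\alpha=w+\alpha/2$, then $\hat D_i$ has the same sign and $|\hat D_i|>w$. So $q_i$ is the pure best response. This proves the well-supported guarantee. ∎

## 3. Fixed points for Lipschitz constants below 2

This section applies to any $\sigma,\delta\in(0,1)$, with $L=2-2\sigma$ and $\beta=\sigma\delta/2$. Put
$$k=\lfloor8/\sigma\rfloor+1,\quad B=\lceil16/\sigma\rceil,\quad C=2+\lfloor\log_{1+\sigma/4}(1/\delta)\rfloor,\quad M=C^{\,C(kB+2)} .$$
None of these numbers depends on $n$.

**Lemma 6 (one-sided packing).** Suppose $x^1,\dots,x^M\in[0,1]^n$ satisfy
$$x^m_i-x^j_i\le L\|x^m-x^j\|+2\beta\qquad\text{for all }j<m\text{ and all }i. \tag{3}$$
Then $\|x^m-x^j\|<\delta$ for some $j<m$.

*Proof.* Suppose all pairwise distances lie in $[\delta,1]$. Since $2\beta=\sigma\delta$, the right side of (3) is at most $(2-\sigma)\|x^m-x^j\|$.

Colour the pair $\{j,m\}$ by $\lfloor\log_{1+\sigma/4}(\|x^m-x^j\|/\delta)\rfloor$. This uses at most $C$ colours. By the standard Ramsey bound, every $C$-colouring of the pairs of a set of size $C^{CK}$ has a monochromatic subset of size $K$. So some subsequence of length $kB+2$ has all pairwise distances in $[d,(1+\sigma/4)d]$, for some $d>0$.

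In every coordinate, a later point of this subsequence exceeds an earlier one by at most
$$(2-\sigma)(1+\sigma/4)d\le h:=(2-\sigma/2)d .$$

Let $f$ and $g$ be the first and last points of the subsequence. Divide the others into $B$ consecutive blocks of $k$ points. Let $a_{si}$ and $b_{si}$ be the minimum and maximum of coordinate $i$ in block $s$. Then
$$b_{1i}\le f_i+h,\qquad b_{s+1,i}\le a_{si}+h\quad(1\le s<B),\qquad g_i\le a_{Bi}+h .$$
Adding these inequalities gives $\sum_s(b_{si}-a_{si})\le(B+1)h+f_i-g_i$. Averaging over coordinates and blocks,
$$\frac1{Bn}\sum_{s,i}(b_{si}-a_{si})\le h+\frac{h+\|f-g\|}{B}\le h+\frac{4d}B\le\Big(2-\frac\sigma4\Big)d. \tag{4}$$

If $k$ real numbers lie in an interval of length $W$, their pairwise distances sum to at most $Wk^2/4$. This is because each threshold in the interval separates at most $k^2/4$ pairs. Apply this in every coordinate of every block, average, and use (4):
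$$\binom k2d\le\frac{k^2}4\Big(2-\frac\sigma4\Big)d .$$
This says $k\le8/\sigma$, a contradiction. ∎

**Proposition 7.** Let $F:[0,1]^n\to[0,1]^n$ satisfy (2). Suppose that at any $x$ we can obtain $\hat F(x)\in[0,1]^n$ with $\|\hat F(x)-F(x)\|_\infty\le\beta$. Then $M$ such evaluations suffice to find $x$ with $\|x-F(x)\|_\infty\le5\delta$.

*Proof.* Fix a uniform grid $G\subset[0,1]$ that contains 0 and 1 and has mesh at most $\beta/6$.

Suppose we have chosen $x^1,\dots,x^{m-1}$ and obtained $y^j=\hat F(x^j)$ for $j<m$. For $r\in[0,1]^{m-1}$ and $x\in[0,1]^n$, define
$$X_m(r)_i=\min\Big\{1,\ \min_{j<m}\,(y_i^j+Lr_j)\Big\},\qquad U_m(x)=X_m\big((\|x-x^j\|)_{j<m}\big). \tag{5}$$
For $m=1$ both are the all-ones vector. The map $U_m$ sends $[0,1]^n$ to itself and satisfies (2). Coordinatewise,
$$F(x)-\beta\le U_m(x)\le U_j(x)\qquad(j\le m). \tag{6}$$
The first inequality holds because $y^l_i+L\|x-x^l\|\ge F_i(x)-\beta$ for every $l<m$.

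*Step $m$ of the algorithm* searches for $r\in G^{m-1}$ such that $x^m:=X_m(r)$ satisfies
$$\|x^m-U_m(x^m)\|_\infty\le\beta, \tag{7}$$
and then evaluates at $x^m$. The search itself uses no evaluations.

Such an $r$ exists. By Brouwer's theorem, $U_m$ has a fixed point $x^*$. Round the numbers $\|x^*-x^j\|$ to $G$ to obtain $r$. Then $\|X_m(r)-x^*\|_\infty\le L\beta/6\le\beta/3$. So the left side of (7) is at most $(1+L)\beta/3\le\beta$.

For $j<m$, inequalities (6) and (7) give
$$x_i^m\le U_j(x^m)_i+\beta\le U_j(x^j)_i+L\|x^m-x^j\|+\beta\le x_i^j+L\|x^m-x^j\|+2\beta .$$
By Lemma 6 there are $j<m\le M$ with $\|x^m-x^j\|<\delta$. The algorithm returns this $x^m$. We have
$$F_i(x^m)-\beta\le U_m(x^m)_i\le y_i^j+L\delta\le F_i(x^m)+\beta+2L\delta .$$
Together with (7), this gives $\|x^m-F(x^m)\|_\infty\le2\beta+4\delta\le5\delta$. ∎

**Proof of Theorem 1(a).** Run this algorithm with the parameters of Section 2. Implement each evaluation by Lemma 4, with fresh coins and $N=\lceil2J^4\ln(2nM/\eta)\rceil$. With probability at least $1-\eta$, all evaluations are accurate. Output $y^m=\hat F(x^m)$ for the returned point $x^m$. It is good by Lemma 5.

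There are at most $MN$ queries, where $\log M=O_c(\alpha^{-3}\log^2(1/\alpha))$ and $J=O_c(\alpha^{-2})$. The grid searches take $O_{c,\alpha}(n)$ arithmetic operations. ∎

**Pure equilibria.** As in [1], one can sample a pure profile $a$ from a good profile $q$. By (1) and McDiarmid's inequality, with probability at least $1-\eta$,
$$|D_i(a)-D_i(q)|\le c\sqrt{2\ln(2n/\eta)/n}\qquad\text{for all }i.$$
For fixed $\eta$, the profile $a$ is therefore a pure $(c/2+\alpha+o(1))$-NE.

## 4. Completely uncoupled dynamics

The algorithm above needs global information to choose $r$ and to decide when to stop. We remove these two needs in turn. Lemmas 8–10 assume that all evaluations are accurate.

### 4.1 Generating a list of candidates

Suppose the players outside a set $A$ hold their strategies fixed. Consider the tree of all sequences $(r^1,\dots,r^m)$ with $1\le m\le M$ and $r^j\in G^{j-1}$. Let $R$ be its number of nodes, which depends only on $c$ and $\alpha$.

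The players traverse this tree in a fixed order, parents first, and make one evaluation at each node. At the node $(r^1,\dots,r^m)$, player $i\in A$ plays $X_m(r^m)_i$. She computes this from (5), taking $y_i^1,\dots,y_i^{m-1}$ from the evaluations at the node's ancestors. This uses only her own observations.

Call the $R$ evaluated profiles the *list*, and number them $x^{(0)},\dots,x^{(R-1)}$.

**Lemma 8.** Some profile $x$ in the list satisfies $|x_i-F_i(x)|\le5\delta$ for all $i\in A$.

*Proof.* We may assume $A\neq\emptyset$. With the other coordinates fixed, $F$ induces a self-map of $[0,1]^A$. This map satisfies (2) for the norm normalised by $|A|$, because $1/n\le1/|A|$. The tree contains every possible sequence of grid choices. Hence one branch is an execution of the algorithm of Proposition 7 on this map. ∎

### 4.2 Selecting a candidate without communication

The players do not know which candidate works. They try the candidates in turn, and each player keeps her strategy for as long as it satisfies her. When she abandons it, all decisions made after she adopted it are redone.

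Let $H=R\lceil1/\delta\rceil$, and let $S\ge2$ be an integer chosen below. A player is either *free* or *frozen* at one call of the following recursive procedure. A frozen player has a stored strategy. Initially everyone is free, and the players execute $\mathrm{Visit}(0)$.

> **Visit$(\ell)$ for $\ell<H$.**
>
> 1. If $R$ divides $\ell$, the free players generate a list while the frozen players use their stored strategies. Otherwise the call inherits its parent's list.
> 2. Each free player $i$ becomes frozen at this call, with stored strategy $x_i^{(\ell\bmod R)}$.
> 3. Repeat $S$ times: execute $\mathrm{Visit}(\ell+1)$; then every player who is frozen at the present call, and was upset at some leaf of that execution, becomes free.
> 4. Every player still frozen at this call becomes free.
>
> **Visit$(H)$, called a leaf.** Let $z$ be the profile of stored strategies, with $z_i=0$ for any free player. Evaluate at $z$. Player $i$ is *upset* at this leaf if $|z_i-\hat F_i(z)|>8\delta$.

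The schedule of calls and evaluations is fixed in advance. Each player updates her state from her own observations. The protocol is therefore completely uncoupled. Each call leaves the players' states as it found them, and does not alter players frozen at its ancestors.

**Lemma 9.** At every leaf, all players are frozen.

*Proof.* Fix a leaf. Let $A_\ell$ be the set of players free on entry to the level-$\ell$ call on the path to that leaf. Then $A_0\supseteq A_1\supseteq\dots\supseteq A_H$. By the choice of $H$, some multiple $\ell_0<H$ of $R$ satisfies $|A_{\ell_0}\setminus A_{\ell_0+R}|\le\delta n$.

By Lemma 8, the list generated at level $\ell_0$ contains a profile $x^{(s)}$ with $|x_i^{(s)}-F_i(x^{(s)})|\le5\delta$ for all $i\in A_{\ell_0}$. Put $\ell=\ell_0+s$.

After step 2 of the level-$\ell$ call, everyone is frozen. Let $v$ be the stored profile at that moment. It agrees with $x^{(s)}$ outside $A_{\ell_0}\setminus A_\ell$, so $\|v-x^{(s)}\|\le\delta$. By (2),
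$$|v_i-F_i(v)|\le7\delta\qquad(i\in A_\ell).$$
Since $\beta\le\delta$, no member of $A_\ell$ is upset at a leaf whose profile is $v$.

As long as step 3 of this call has freed nobody, every leaf below it has profile $v$. By induction on the repetitions, step 3 never frees anybody. Hence $A_{\ell+1}=\emptyset$, and so $A_H=\emptyset$. ∎

**Lemma 10.** Each player is upset at no more than $HS^{H-1}$ of the $S^H$ leaves.

*Proof.* By Lemma 9, at every leaf player $i$ is frozen at some ancestor call. Fix a call at level $\ell<H$. The leaves at which $i$ is upset while frozen at this call all lie in a single repetition, because she is freed at the end of that repetition. There are at most $S^{H-\ell-1}$ such leaves. Sum over the $S^\ell$ calls at level $\ell$, and then over $\ell$. ∎

**Proof of Theorem 1(b).** Take $S=\lceil6H/(\delta\zeta)\rceil$.

By Lemma 10 and Markov's inequality, at most $HS^{H-1}/\delta$ leaves have more than $\delta n$ upset players. At every other leaf,
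$$\|z-F(z)\|\le(8\delta+\beta)+\delta\le10\delta,$$
so $\hat F(z)$ is good by Lemma 5.

List generation uses at most $R\sum_{\ell<H}S^\ell\le2RS^{H-1}$ evaluations. Hence the fraction of all evaluations whose result $\hat F$ is not good is at most $(H/\delta+2R)/S\le\zeta/2$.

The total number $E\le2S^H$ of evaluations does not depend on $n$. Implement each by Lemma 4 with $N=\lceil2J^4\ln(2nE/\eta)\rceil$. Then all are accurate with probability at least $1-\eta$.

After each evaluation, let each player play her resulting strategy $\hat F_i$ for $\lceil2/\zeta\rceil N$ further rounds. The sampling rounds make up at most a $\zeta/2$ fraction of the time. So the profile played is good in all but a $\zeta$ fraction of the $O_{c,\alpha,\zeta}(\log(n/\eta))$ rounds. ∎

**Proof of Theorem 1(c).** Take $S=n+1$ and $N=\lceil2J^4\ln(2nJ^n/\eta)\rceil$.

At the start, player $i$ draws independent uniform numbers $\xi_{i1},\dots,\xi_{iN}\in[0,1]$. In round $s$ of *every* evaluation, she plays 1 exactly when $\xi_{is}\le p'_i$. There are fewer than $J^n$ rounded profiles $p'$. By Lemma 4 and a union bound, with probability at least $1-\eta$ the evaluation is accurate at all profiles simultaneously.

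Once the numbers $\xi_{is}$ are fixed, the protocol is deterministic. If one repetition in step 3 of a call frees nobody, all later repetitions of that call are identical to it. At most $n$ repetitions can free somebody, so the last repetition frees nobody.

The final leaf lies in the last repetition of each of its ancestors. By Lemma 9, every player is frozen at one of those ancestors. Hence nobody is upset at the final leaf. The players output its result $\hat F(z)$, which is good by Lemma 5. The number of rounds is $O(R(n+1)^HN)$. ∎

## 5. Proof of Theorem 2

Notation in this section and the next is local.

For $\theta\in[-1,1]$, let $g_\theta(s)=(1-|\theta|)s+\max\{\theta,0\}$. Consider the $1/n$-large game
$$u_i(1,a_{-i})=g_\theta\Big(\frac1n\sum_{j\ne i}a_j\Big),\qquad u_i(0,a_{-i})=1-u_i(1,a_{-i}).$$
Writing $\bar p=\frac1n\sum_ip_i$, we have $|u_i(1,p_{-i})-g_\theta(\bar p)|\le1/n$.

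Let $p^t$ be the profile chosen at step $t$, and let $p^{T+1}$ be the output. Define an *ideal run* recursively. Let $m_t(\theta)=\mathbb E\,\bar p^{\,t}$ in that run. At step $t$, player $i$ receives the estimate $g_\theta(m_t(\theta))+\xi_{it}$ for action 1, and one minus this for action 0. The $\xi_{it}$ are independent and uniform on $[-b/2,b/2]$.

Each $m_t$ is continuous in $\theta$, by induction on $t$. Indeed, if $m_1,\dots,m_{t-1}$ are continuous, then the law of each player's first $t-1$ estimates is continuous in total variation. Hence $\mathbb E\,p_i^t$ is continuous.

In the ideal run the players' histories are independent. Fix a small constant $\kappa\in(0,b/4]$. By Hoeffding's inequality, with probability at least $1-2(T+1)e^{-2\kappa^2n}=1-o(1)$,
$$|\bar p^{\,t}-m_t(\theta)|\le\kappa\qquad\text{for all }t\le T+1. \tag{8}$$
For large $n$, all ideal estimates are $b$-accurate on this event. Let the oracle give the ideal estimate whenever it is $b$-accurate, and the true value otherwise. The real run then equals the ideal run on the event (8).

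Write $m=m_{T+1}$, and first suppose $m(0)\le3/4$. If $m(1)\le3/4$, take $\theta=1$. Otherwise take $\theta\in[0,1]$ with $m(\theta)=3/4$. In both cases $m(\theta)\le3/4$ and $g_\theta(m(\theta))\ge3/4$.

On the event (8), some player outputs a probability of at most $3/4+\kappa$. Her regret is at least
$$(1/4-\kappa)(1/2-2\kappa-2/n),$$
which exceeds $\varepsilon$ for small $\kappa$ and large $n$.

If instead $m(0)>3/4$, then in particular $m(0)\ge1/4$. The symmetric argument applies, with $\theta\in[-1,0]$ and the two actions exchanged. ∎

## 6. Proof of Theorem 3

We hide a long path, as in Hirsch, Papadimitriou and Vavasis [9], using nearly orthogonal vertices in the spirit of [13]. To obtain a large game, we confine the image of the map to a two-dimensional cone over the path, similar to the sets used by Lin and Sternfeld [10]. The final step is a standard chain argument (see, e.g., [3]).

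### 6.1 A map whose approximate fixed points lie at the end of a path

Let $e_0,\dots,e_N$ be the standard basis of $\mathbb R^{N+1}$. Let $\gamma(t)$ interpolate linearly between the points $\gamma(k)=e_k$, with $\gamma(t)=e_0$ for $t\le0$ and $\gamma(t)=e_N$ for $t\ge N$. In this section $\|\cdot\|_1$ is the unnormalised norm, so $\gamma$ is 2-Lipschitz into $\ell_1$. Put $\kappa=1/24$.

**Lemma 11.** There is a map $g$ from $\mathbb R^{N+1}$ to the probability simplex such that:

1. $\|g(z)-g(z')\|_1\le260\|z-z'\|_\infty$.
2. If $j\ge0$ and $z_k=0$ for all $k>j$, then $g_k(z)=0$ for all $k>j+2$.
3. If $\|z-g(z)\|_\infty\le\kappa$, then $\max\{z_{N-1},z_N\}>0$.

*Proof.* Let $r(z)$ be the $\ell_\infty$ distance from $z$ to the path $\gamma$.

If $r(z)\le3\kappa=1/8$, then $z$ is within $1/8$ of some edge $[e_k,e_{k+1}]$. The weights $\omega_j(z)=(z_j-1/8)_+$ then vanish outside $\{k,k+1\}$ and sum to at least $1/2$. Define $t(z)=\sum_jj\omega_j/\sum_j\omega_j$. We have
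$$k\le t(z)\le k+1,\qquad\max\{z_k,z_{k+1}\}\ge3/8. \tag{9}$$

Let $s(r)$ equal $2$ for $r\le\kappa$, equal $-2$ for $r\ge2\kappa$, and be linear in between. Let $\lambda(r)$ equal $1$ for $r\le2\kappa$, equal $0$ for $r\ge3\kappa$, and be linear in between. These functions are 96-Lipschitz and 24-Lipschitz respectively. With $r=r(z)$, set
$$g(z)=\lambda(r)\,\gamma\big(t(z)+s(r)\big)+(1-\lambda(r))\,e_0$$
if $r\le3\kappa$, and $g(z)=e_0$ otherwise.

*Property 1.* Let $\Delta=\|z-z'\|_\infty$. If $\Delta\ge1/4$, use $\|g(z)-g(z')\|_1\le2$. If $r(z')>3\kappa$, then $\|g(z)-g(z')\|_1\le2\lambda(r(z))\le48\Delta$. The case $r(z)>3\kappa$ is symmetric.

In the remaining case, choose $j$ with $\omega_j(z)\ge1/4$. Then $\omega_j(z')>0$, so both weight vectors are supported in $\{j-1,j,j+1\}$. At both points,
$$t-j=\frac{\omega_{j+1}-\omega_{j-1}}{\omega_{j-1}+\omega_j+\omega_{j+1}},$$
where weights with out-of-range indices are zero. The two numerators differ by at most $2\Delta$. The two denominators differ by at most $3\Delta$, and each is at least $1/2$. Each ratio has absolute value at most 1. Therefore $|t(z)-t(z')|\le10\Delta$, and
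$$\|g(z)-g(z')\|_1\le2(10+96)\Delta+48\Delta=260\Delta .$$

*Property 2.* Either $g(z)=e_0$, or $t(z)\le j$ and hence $t(z)+s(r)\le j+2$.

*Property 3.* Suppose first that $g(z)$ lies on the path. Then $r(z)\le\kappa$, so $g(z)=\gamma(t(z)+2)$. If $k\le N-2$, then $g_k(z)=g_{k+1}(z)=0$, contradicting (9). Hence $k=N-1$, and (9) gives the claim.

Suppose instead that $g(z)$ is off the path. Then $0<\lambda(r)<1$, so $s(r)=-2$. Also $t(z)>2$, since otherwise $g(z)=e_0$. Thus $k\ge2$ and $g(z)$ is supported in $\{0,\dots,k-1\}$. This again contradicts (9). ∎

### 6.2 The game

Let $Q=\lfloor e^{\nu n}\rfloor$ and $N=2Q+4$. Set
$$q=432,\qquad \mu=6/q=\kappa/3,\qquad m=\lfloor n/q\rfloor,\qquad h=\min\{c,1\}/520 .$$
Use $mq\ge n/2$ players, indexed by $(a,b)\in[m]\times[q]$. The remaining players have constant payoffs and affect nobody.

Name the actions $\pm1$, and describe a mixed profile by its mean $x\in[-1,1]^{m\times q}$. Write $\bar x_a=\frac1q\sum_bx_{ab}$ and $\langle y,y'\rangle=\frac1m\sum_ay_ay'_a$.

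Choose $v^0,\dots,v^N\in\{\pm1\}^m$ independently and uniformly. Define
$$z_k(x)=\big(\langle\bar x,v^k\rangle-\mu\big)_+,\qquad\Phi(x)=\sum_kg_k(z(x))\,v^k\in[-1,1]^m .$$
By property 1,
$$\|\Phi(x)-\Phi(x')\|_\infty\le260\max_k|\langle\bar x-\bar x',v^k\rangle|. \tag{10}$$

Let $\theta_b=-1+(2b-1)/q$. Let $x^{ab}$ denote $x$ with coordinate $(a,b)$ replaced by 0. At a pure profile $x$, the payoffs are
$$u_{ab}(x)=\frac12+\frac h2\,x_{ab}\big(\Phi_a(x^{ab})-\theta_b\big)\in[0,1].$$
By (10), a change of action by another player alters this payoff by at most $260h/(mq)\le c/n$. So the game is $c/n$-large for every choice of the vectors $v^k$.

**Lemma 12.** Let $\nu$ be small enough and $n$ large enough. If $|\langle v^k,v^l\rangle|\le\mu$ for all $k\ne l$, then every $\varepsilon$-NE $x$ satisfies $\max\{z_{N-1}(x),z_N(x)\}>0$.

*Proof.* Let $X$ be a pure profile sampled from $x$. Each $\langle\bar X-\bar x,v^k\rangle$ is centred and subgaussian with variance proxy $1/(mq)$. By (10) and the subgaussian maximal inequality,
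$$|\mathbb E\,\Phi_a(X^{ab})-\Phi_a(x)|\le260\left(\sqrt{\frac{2\ln(2N+2)}{mq}}+\frac1{mq}\right)\le\frac1q$$
for small $\nu$ and large $n$.

The payoff difference between the two actions of player $(a,b)$ is $h(\mathbb E\,\Phi_a(X^{ab})-\theta_b)$. If $|\Phi_a(x)-\theta_b|\ge2/q$, then the action $\operatorname{sign}(\Phi_a(x)-\theta_b)$ is better by at least $h/q$. Since $\varepsilon\le h/(2q^2)$, the equilibrium condition gives
$$|x_{ab}-\operatorname{sign}(\Phi_a(x)-\theta_b)|\le2\varepsilon q/h\le1/q .$$

For each $a$, this covers all but at most two values of $b$. Also, the average over $b$ of $\operatorname{sign}(\Phi_a(x)-\theta_b)$ is within $1/q$ of $\Phi_a(x)$. Hence
$$|\bar x_a-\Phi_a(x)|\le\frac1q+\frac4q+\frac1q=\mu .$$

Near-orthogonality gives $|\langle\Phi(x),v^k\rangle-g_k(z(x))|\le\mu$. Since $g_k\ge0$, it follows that $|z_k(x)-g_k(z(x))|\le3\mu=\kappa$ for every $k$. Property 3 completes the proof. ∎

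### 6.3 Each query reveals at most two more vertices

Fix the algorithm's coins. We may assume that it makes exactly $Q$ queries $x^1,\dots,x^Q$ and outputs $x^{Q+1}$, whatever answers it receives.

Consider the *truncated run*, in which query $s$ is answered after replacing $z_k$ by 0 for all $k>2s$ in the payoff formula. By property 2, this answer involves only $v^0,\dots,v^{2s+2}$. By induction, $x^s$ depends only on $v^0,\dots,v^{2s}$. Hoeffding's inequality therefore gives
$$\Pr[\langle\bar x^s,v^k\rangle>\mu/2]\le e^{-\mu^2m/8}\qquad(k>2s).$$
It also gives $\Pr[|\langle v^k,v^l\rangle|>\mu]\le2e^{-\mu^2m/2}$ for $k\ne l$. The probability that any of these events occurs is at most $2(N+1)^2e^{-\mu^2m/8}$. This is at most $e^{-\nu n}$ for small $\nu$ and large $n$.

Suppose none of them occurs. Zeroing one coordinate of a query changes each inner product by at most $1/(mq)\le\mu/2$. So truncation never changes an answer, and the truncated run equals the real run.

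The output then has $z_k=0$ for all $k>2Q+2=N-2$. By Lemma 12 it is not an $\varepsilon$-NE. Averaging over the algorithm's coins, there is a choice of the vectors $v^k$ on which it succeeds with probability at most $e^{-\nu n}$. ∎

## 7. What remains open

For $1/n$-large binary-action games, the infimum of the errors achievable with polynomially many queries lies in $[10^{-9},1/16]$. Its exact value is not determined here.

It also remains open whether a completely uncoupled protocol can beat $1/8$ at a *fixed* round $O(\log n)$ without shared randomness. By Theorem 2, such a protocol would have to use more than the accuracy of its payoff estimates, as protocol (c) does.
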